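\documentclass[aps,twocolumn,amssymb]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\begin{document}
\title{Binary-outcome projection measurement of a superconducting qutrit without back-action on the protected subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary-outcome measurement tests a multilevel system for one state and should leave the orthogonal subspace untouched. Dispersive readout of a transmon does this only approximately: unless two dispersive shifts coincide, the error on that subspace grows with the signal. We bound this error from below for all weak probe pulses and all bounded Rabi drives on the subspace, and we construct two readouts that escape the bound. In the first, three off-resonant tones make the tested level generate a coherent signal by four-wave mixing. The two protected states remain exactly stationary with the cavity empty, for any measurement strength, duration, dispersive shift and linewidth. In the second, a switchable three-quantum coupling lets the complete measurement reach any error $\varepsilon$ in a time $O(\log^2(1/\varepsilon))$, at fixed circuit parameters and any nonzero detection efficiency. The results are analytical and hold in the rotating-wave model with ideal gates and no intrinsic decoherence.
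\end{abstract}

\maketitle

\section*{Introduction}
A degenerate measurement reports which of several subspaces contains the state of a system and leaves superpositions inside that subspace intact. Tests of contextuality and the detection of leakage errors both rely on this property. Jerger \emph{et al.}~\cite{Jerger} performed such a measurement directly on a transmon qutrit, with a process fidelity of $94.3\%$. They set the transmon--cavity detuning $\delta$ to a sweet spot near the anharmonicity $\alpha$, where two levels pull the cavity equally. Matching of dispersive shifts has since been proposed for fluxonium~\cite{Wang} and has reached a residual error of $6\times10^{-4}$ per check for a qubit encoded in two transmons~\cite{Kubica,Hung}. An ancilla transmon can also be used~\cite{Liu}. For a single transmon away from the sweet spot, the best direct method known to us is that of Miyamura \emph{et al.}~\cite{Miyamura}, who average two shifts with a strong Rabi drive~\cite{Szombati}. They detect the third level with $97.1\%$ fidelity, but the other two levels suffer an infidelity of about $4.7\%$, dominated by dephasing from the readout photons. In this paper we show how to eliminate that dephasing.

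The ideal test for a state $|v\rangle$ has the measurement operators $M_+=|v\rangle\langle v|$ and $M_-=I-M_+$. We call the range of $M_-$ the protected subspace. The error $\varepsilon$ of an apparatus is one minus the squared Uhlmann fidelity between its output and the ideal output. The output includes the recorded outcome, and we take the worst input, allowing entanglement with a reference system. Discarding the outcome can only raise the fidelity, so the process fidelity used in Ref.~\cite{Jerger} is at least $1-\varepsilon$.

The direct methods above populate the cavity whatever the state of the qutrit is. We instead couple the cavity to an operator that removes several transmon quanta at once. Such an operator has a degenerate kernel, and states in the kernel leave the cavity empty. With two quanta we obtain a continuous, microwave-only readout whose back-action on the protected subspace is zero, while the tested state is preserved up to an error of order $(\kappa/\alpha)^2$, where $\kappa$ is the cavity linewidth. With three quanta the total error $\varepsilon$ can be made arbitrarily small at fixed $\kappa/\alpha$. Neither readout ties $\delta$ to $\alpha$. We report no experiment or simulation.

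Several ingredients are known. The degenerate states of a two-photon-driven Kerr oscillator~\cite{Goto,Puri} and their darkness under two-photon exchange with a lossy mode~\cite{Mirrahimi,Leghtas} underlie cat qubits. Gautier \emph{et al.} combined the two mechanisms~\cite{Gautier22} and proposed photodetection of the lossy mode to herald gate errors~\cite{Gautier23}. There the lossy mode serves to destroy an excitation. Here a large anharmonicity preserves the excitation, which radiates many photons elastically, as in conditional-displacement readout~\cite{Touzard,Chessari}. Our second readout is a pulsed form of electron shelving~\cite{Nagourney}, which has been used for degenerate measurements of an ion~\cite{Pokorny} and on the $0\leftrightarrow3$ transition of a fluxonium~\cite{Cottet}. To our knowledge the two transmon measurements, their error bounds, and the dispersive bound for general waveforms are new.

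We first quantify the back-action of dispersive readout. We then derive the two-quantum Hamiltonian, locate its sweet spot, and bound the effect of the readout on an arbitrary qutrit state. The three-quantum readout and the consequences for compatibility follow. The last section discusses the limits of the model.

\section*{Back-action of the dispersive readout of qutrits}
Let the two protected levels shift the cavity frequency by $\pm x$ and the tested level by $X$, all measured from the mean of the first two shifts. We allow any square-integrable probe $f(t)$, and any drive $H_c(t)$ within the protected pair whose Rabi frequency never exceeds $\Omega$. With $\hbar=1$, the Hamiltonian on the pair is
\begin{equation}
H=H_c(t)+x\sigma_z a^\dagger a+fa^\dagger+f^*a ,
\end{equation}
and the cavity mode $a$ decays at the rate $\kappa$.

Let $U(t)$ be the evolution generated by $H_c$, and write $U^\dagger\sigma_zU=\bm e(t)\cdot\bm\sigma$. The real unit vector $\bm e$ obeys $\bm e\cdot\dot{\bm e}=0$ and $|\dot{\bm e}|\le\Omega$. To first order in $f$, a protected state $\psi$ acquires the one-photon component $U(c+\bm k\cdot\bm\sigma)\psi$. We write the cavity amplitude for the tested level as $c+s$. The Schr\"odinger equation with damping gives
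\begin{align}
i\dot c&=-\tfrac{i\kappa}{2}c+x\,\bm e\cdot\bm k+f,\nonumber\\
i\dot{\bm k}&=-\tfrac{i\kappa}{2}\bm k+xc\,\bm e+ix\,\bm e\times\bm k,\label{lin}\\
i\dot s&=(X-\tfrac{i\kappa}{2})s+Xc-x\,\bm e\cdot\bm k.\nonumber
\end{align}
The field $c$ is common to all protected states and is harmless. A photon emitted from the part $\bm k\cdot\bm\sigma$ applies a traceless operator to the pair. To first order in the probe power, the process infidelity on the pair and the number of signal photons are therefore
\begin{equation}
P=\kappa\int|\bm k|^2dt,\qquad N=\kappa\int|s|^2dt .
\end{equation}

Set $w=\bm e\cdot\bm k$ and $q=\dot{\bm e}\cdot\bm k$. The second line of Eq.~(\ref{lin}) yields $i\dot w=-i\kappa w/2+xc+iq$. We Fourier transform this equation and the third line and eliminate $c$:
\begin{equation}
x\tilde s=X\tilde w+\frac{(X^2-x^2)\tilde w-iX\tilde q}{\omega-X+i\kappa/2}.
\end{equation}
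The denominator has modulus at least $\kappa/2$. At each time $|w|\le|\bm k|$, and by the Cauchy--Schwarz inequality $|(X^2-x^2)w-iXq|^2\le[(X^2-x^2)^2+X^2\Omega^2]\,|\bm k|^2$. Parseval's theorem and the triangle inequality now give
\begin{equation}\label{floor}
P\ge\frac{x^2\kappa^2\,N}{\left[\kappa|X|+2\sqrt{(X^2-x^2)^2+X^2\Omega^2}\right]^2}.
\end{equation}
\emph{No shaping of the probe or of the Rabi drive removes the error per signal photon.}

A far-detuned transmon with shift $\chi$ per excitation has $x=\chi/2$ and $X=3\chi/2$, so the bound tends to $P\ge\kappa^2N/36\Omega^2$ at large $\Omega$. A constant Rabi drive as in Ref.~\cite{Miyamura}, with the probe resonant for the tested level, attains this limit. For $\Omega\neq0$ we have proved Eq.~(\ref{floor}) only to first order in the power. For $\Omega=0$ the cavity states are coherent and Eq.~(\ref{lin}) is exact. The bound then holds at any power, with the coherence of the pair reduced by $e^{-2P}$. A steady-state version of that case appears in Ref.~\cite{Hung}. A narrow filter, which our single-mode model omits, can lower the coefficient~\cite{Miyamura}.

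The bound vanishes at the sweet spot $x=0$ of Ref.~\cite{Jerger}, but that matching holds only to second order in the coupling $g_0$. Let $b$ be the transmon lowering operator and $n=b^\dagger b$. If a cavity field of $\bar n$ photons is treated classically, the transmon Hamiltonian at $\delta=\alpha$ is $\alpha n(n+1)/2+g_0\sqrt{\bar n}\,(b+b^\dagger)$. The second-order shift of each level $j\ge1$ cancels, and the fourth-order shift is
\begin{equation}
\frac{g_0^4\bar n^2}{\alpha^3}\left[\frac{j-1}{j(2j-1)}-\frac{j+2}{(j+1)(2j+3)}\right].
\end{equation}
The bracket is $-3/10$ for $j=1$ and $-1/42$ for $j=2$. This is consistent with the drift of the sweet spot with power seen in Ref.~\cite{Jerger}. We now look for a cancellation that survives to all orders.

\section*{Results}
\subsection{System}
We take a transmon far detuned from its cavity, with the cavity and the output line initially in vacuum. The cavity is not probed. Three off-resonant tones at frequencies $\omega_1$, $\omega_2$ and $\omega_p$ displace the transmon mode by $\xi_1$, $\xi_2$ and $\xi_p$. In normal modes, the number-conserving part of the quartic Josephson term is~\cite{Nigg,Leghtas}
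\begin{equation}
H_4=\frac{\alpha}{2}F^{\dagger2}F^2,\qquad F=b+\nu a+\sum_k\xi_ke^{-i\omega_kt},
\end{equation}
where $|\nu|\simeq|g_0/\delta|$. Let $\omega_q$ be the Stark-shifted $0\leftrightarrow1$ frequency. We impose the condition
\begin{equation}\label{sweet}
\omega_1+\omega_2=2\omega_q ,
\end{equation}
and choose $\omega_p$ so that $\omega_c=2\omega_q-\omega_p$ is close to the cavity resonance. The tone $\omega_p$ is the usual pump for the transition between $|2\rangle$ and one cavity photon~\cite{Zeytinoglu}, detuned from that resonance by about $\alpha$. When the amplitudes vary, the tone frequencies follow the known Stark shifts.

In the frame where $b$ rotates at $\omega_q$ and $a$ at $\omega_c$, the operator $F^2$ has components at the pairwise sums of the five frequencies. We choose the tones so that all sums are well separated, apart from the three that equal $2\omega_q$. The rotating-wave approximation keeps the product of each component with its own adjoint. The component at $2\omega_q$ is
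\begin{equation}
b^2+2\xi_1\xi_2+2\nu\xi_pa .
\end{equation}
The others produce Stark shifts, the dispersive shift $\chi=2\alpha\nu^2$, and a cavity self-Kerr term of order $\nu^4$, which we omit. With $z=-2\xi_1\xi_2$ and $g=\alpha\nu\xi_p$ we obtain
\begin{gather}
H=\frac{\alpha}{2}L^\dagger L+g\,(a^\dagger L+L^\dagger a)+(\Delta+\chi n)\,a^\dagger a,\label{H}\\
L=b^2-z .\nonumber
\end{gather}
Here $\Delta$ is the detuning of the cavity from $\omega_c$, and the phases are chosen so that $g$ is real and $z\ge0$. The same $z$ appears in the first two terms automatically, so no amplitudes have to be balanced. With the tones off, Eq.~(\ref{H}) is the model used in Ref.~\cite{Miyamura}.

\subsection{An exact sweet spot}
The kernel of $L$ is spanned by the two cat states
\begin{equation}
|C_j\rangle\propto\sum_{k\ge0}\frac{z^k}{\sqrt{(2k+j)!}}\,|2k+j\rangle,\qquad j=0,1,
\end{equation}
which reduce to $|0\rangle$ and $|1\rangle$ at $z=0$. Every term of Eq.~(\ref{H}) ends in $L$ or in $a$, and the decay operator is $a$. Hence \emph{any superposition of $|C_0\rangle$ and $|C_1\rangle$, with the cavity empty, is exactly stationary and emits nothing.} This holds at any fixed $z$, for arbitrary $g(t)$, $\Delta(t)$, $\chi$ and $\kappa$, and for any duration. A cavity self-Kerr term, internal cavity loss or a cold passive filter does not change it, since each leaves the vacuum invariant.

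To obtain a measurement, we must show that a third state does radiate. The operator $L^\dagger L$ conserves the parity of $n$. For $z>0$ it is tridiagonal in each parity sector, with nonzero off-diagonal elements. Its spectrum in each sector is therefore nondegenerate, as it is at $z=0$, and it is discrete because the term $n^2$ dominates. Thus $|2\rangle$ continues to the real, even eigenvector $|u\rangle$ with the lowest nonzero eigenvalue $\lambda$. This state drives the cavity with the amplitude $g\mu$, where $\mu=\langle u|L|u\rangle$.

We can bound $\mu$ without perturbation theory. We work in the even sector and use
\begin{equation}\label{comm}
LL^\dagger=L^\dagger L+4n+2 .
\end{equation}
The operators $LL^\dagger$ and $L^\dagger L$ share their nonzero eigenvalues, and $LL^\dagger\ge2$. So $\lambda$ is the lowest eigenvalue of $LL^\dagger$, with a real normalized eigenvector $|u'\rangle$. Both operators have the $z$-derivative $-(L+L^\dagger)$, and the Hellmann--Feynman theorem gives $\mu=-\frac12d\lambda/dz=\langle u'|L|u'\rangle$.

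Now apply $L$ to $LL^\dagger|u'\rangle=\lambda|u'\rangle$. Equation~(\ref{comm}) and the identity $L(4n+2)=(4n+10)L+8z$ give
\begin{equation}
SL|u'\rangle=-8z|u'\rangle,\qquad S=LL^\dagger-\lambda+4n+10 .
\end{equation}
Since $S\ge10$, it follows that $-\mu=8z\langle u'|S^{-1}|u'\rangle\le4z/5$. In the other direction, $\langle S^{-1}\rangle\ge1/\langle S\rangle$. Equation~(\ref{comm}) shows that $\langle u'|S|u'\rangle\le\lambda+8$, and the trial state $|0\rangle$ shows that $\lambda\le2+z^2$. Therefore
\begin{equation}\label{mu}
\frac{8z}{10+z^2}\le-\mu\le\frac{4z}{5}.
\end{equation}
\emph{The third state is bright for every $z>0$.} At the sweet spot~(\ref{sweet}), the mixing product $\omega_1+\omega_2-\omega_p$ is switched off by destructive interference in exactly the two states that we wish to protect.

\subsection{Effect of the readout on an arbitrary qutrit state}
The measurement of $|v\rangle=|2\rangle$ has three steps. We raise $z$ from zero with $g=0$, apply a pulse $g(t)$ of length $T$ while recording the output, and lower $z$ again with $g=0$. Rotations before and after give any other $|v\rangle$~\cite{Jerger}.

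The ramps are unitary operations on the transmon. For them we use the adiabatic theorem in the following form~\cite{Avron,Nenciu}. Let a smooth family of self-adjoint operators on a fixed domain have an isolated simple eigenvalue, and let all derivatives of the family vanish at both ends. If the family is traversed in a time $\tau_r$, the amplitude for leaving the eigenstate is $O(\tau_r^{-k})$ for every $k$. Applied to $\alpha L^\dagger L/2$ in each parity sector, the theorem shows that a ramp maps $|0\rangle,|1\rangle,|2\rangle$ to $|C_0\rangle,|C_1\rangle,|u\rangle$, up to known phases that we undo. Its error in norm, $D_r$, falls faster than any power of $1/|\alpha|\tau_r$ and is independent of $g$, $\kappa$ and $T$.

During the pulse the protected states do not evolve, so only $|u\rangle$ needs analysis. We tune the signal to resonance for this state, so that $\Delta+\chi n=\chi m$ with $m=n-\langle u|n|u\rangle$. We choose
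\begin{equation}\label{pulse}
y(t)=y_0\sin^2\frac{\pi t}{T},\qquad g(t)=\frac{\dot y+\kappa y/2}{\mu},
\end{equation}
which is allowed by Eq.~(\ref{mu}). The intended cavity amplitude is $-iy(t)$. It returns to zero at $T$, so no ring-down is needed. The intended output is a coherent pulse of $N=3\kappa Ty_0^2/8$ photons.

Displace the cavity by $-iy(t)$ and the line by the intended output. The component $\psi$ of the joint state in which the line carries exactly the intended pulse obeys the no-jump equation~\cite{Wiseman} $i\dot\psi=G\psi$. Up to a constant energy,
\begin{align}
G&=\frac{\alpha}{2}(L^\dagger L-\lambda)+V-\frac{i\kappa}{2}a^\dagger a,\\
V&=\left\{a^\dagger\left[g(L-\mu)-i\chi ym\right]+{\rm h.c.}\right\}\nonumber\\
&\quad+igy\,(L-L^\dagger)+\chi m\,(y^2+a^\dagger a).
\end{align}
The initial state is $\phi_0=|u\rangle\otimes|{\rm vac}\rangle$. Each transmon operator in $V$ has zero mean in $|u\rangle$, so $V\phi_0$ has no component along $|u\rangle$. Let $R$ be the inverse of $L^\dagger L-\lambda$ on the even states orthogonal to $|u\rangle$, and define
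\begin{equation}
\phi_1=-\frac{2}{\alpha}RV\phi_0,\quad r=i\dot\phi_1-\Big(V-\frac{i\kappa}{2}a^\dagger a\Big)\phi_1 .
\end{equation}
These vectors have finite norm. They contain at most two photons, and $L^\dagger L-n^2$ is only of first order in $n$, so $|u\rangle$ has finite moments of $n$ of all orders and $R$ preserves this property. Also $\phi_1(0)=\phi_1(T)=0$, because $y$ and $g$ vanish at both ends.

By construction $(i\partial_t-G)(\phi_0+\phi_1)=r$. The remainder $h=\psi-\phi_0-\phi_1$ therefore satisfies $i\dot h=Gh-r$ and $h(0)=0$. Since $V$ is Hermitian,
\begin{equation}
\frac{d}{dt}\|h\|^2+\kappa\|ah\|^2\le2\|h\|\,\|r\| .
\end{equation}
Dropping the second term gives $\|h(t)\|\le\int_0^t\|r\|dt'$. Inserting this on the right and integrating gives
\begin{equation}
\|h(T)\|^2+\kappa\int_0^T\!\|ah\|^2dt\le J_1^2,\quad J_1=\int_0^T\!\|r\|\,dt .
\end{equation}
The norm lost by $\psi$ is $1-\|\psi(T)\|^2=\kappa\int\|a\psi\|^2dt$, and $a\phi_0=0$. Hence
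\begin{align}
1-|\langle\phi_0|\psi(T)\rangle|^2&\le\kappa\int_0^T\!\|a\phi_1+ah\|^2dt+\|h(T)\|^2\nonumber\\
&\le(J_0+J_1)^2,\label{bright}
\end{align}
where $J_0^2=\kappa\int_0^T\|a\phi_1\|^2dt$. The true final state of transmon, cavity and line thus lies within the norm distance $D_b=\sqrt2\,(J_0+J_1)$ of the intended product state, once the phase of the latter is chosen suitably.

Both $J_0$ and $J_1$ are exactly proportional to $1/|\alpha|$. Fix $z$, $y_0$ and $\chi/\kappa$, and let $\kappa T\ge1$. Then the coefficients in $V$ are $O(\kappa)$ and their time derivatives are $O(\kappa^2)$. So $\|a\phi_1\|=O(\kappa/|\alpha|)$ and $\|r\|=O(\kappa^2/|\alpha|)$, which gives
\begin{equation}
D_b\le C\,\frac{\kappa N}{|\alpha|}.
\end{equation}
The constant $C$ depends only on the three fixed numbers.

It remains to include the detector. Let $\mathcal V$ be the isometry that takes the input to the final state of the transmon and its environment. Suppose that $\|\mathcal V-\mathcal V_0\|\le D$, where $\mathcal V_0\psi=\sum_\pm M_\pm\psi\otimes E_\pm$ for two unit vectors $E_\pm$. Suppose also that the detector misidentifies each $E_\pm$ with probability at most $p$. With all losses included in the environment, its decision is described by two complementary projectors $\Pi_\pm$. For any input $\psi$, including its reference system, consider
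\begin{equation}
\Phi=\sum_\pm M_\pm\psi\otimes\frac{\Pi_\pm E_\pm}{\|\Pi_\pm E_\pm\|}.
\end{equation}
Reading the detector on $\Phi$ and discarding the environment gives exactly the ideal output. Moreover $\langle\Phi|\mathcal V_0\psi\rangle=\sum_\pm\|M_\pm\psi\|^2\|\Pi_\pm E_\pm\|\ge\sqrt{1-p}$. The square root of the infidelity obeys the triangle inequality, is at most the norm distance between unit vectors, and cannot grow under a quantum channel. Therefore
\begin{equation}\label{lemma}
\sqrt\varepsilon\le D+\sqrt p .
\end{equation}

In our case $E_-$ is the vacuum and $E_+$ is the coherent pulse. Homodyne detection with efficiency $\eta$ yields two Gaussians of unit variance separated by $2\sqrt{\eta N}$, so $p\le e^{-\eta N/2}$. We conclude that
\begin{equation}\label{main2}
\sqrt\varepsilon\le2D_r+C\,\frac{\kappa N}{|\alpha|}+e^{-\eta N/4}.
\end{equation}
With slow ramps and $N=(4/\eta)\ln|\alpha/\kappa|$, this gives $\varepsilon=O[(\kappa/\alpha)^2\ln^2|\alpha/\kappa|]$ at fixed $\eta$.

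The middle term of Eq.~(\ref{main2}) comes from the tested state alone. For an input with population $p_2$ in $|2\rangle$ it is multiplied by $\sqrt{p_2}$, and it vanishes on the protected subspace for every $N$. This is the gain over Eq.~(\ref{floor}). In leakage detection, where $p_2$ is small, false alarms can be suppressed exponentially without dephasing the qubit.

For an estimate at small $z$ and constant $g$, the signal flux is $4g^2\mu^2/\kappa$ and the tested state decays at the rate $\kappa\|a\phi_1\|^2\simeq2\kappa g^2/\alpha^2$. With $z=0.5$ and $(|\alpha|,\kappa,g)/2\pi=(300,5,8)$~MHz, these are about 50 photons per $\mu$s and $0.045~\mu{\rm s}^{-1}$. The state thus emits about $10^3$ signal photons before the readout destroys it.

\subsection{Removing the error on the tested state}
The remaining error arises because the kernel of $L$ holds only two states. For the worst input it is no smaller in order of magnitude than the bound~(\ref{floor}) at $\Omega\sim|\alpha|$. A coupling with a larger kernel removes it. For a system with logical levels $0,\dots,d-1$ we assume the switchable interaction
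\begin{equation}\label{Hd}
H_d=\frac{g_d(t)}{\sqrt{d!}}\,\big(a^\dagger b^d+b^{\dagger d}a\big),
\end{equation}
resonant between $|d,0\rangle$ and $|0,1\rangle$, where the second label counts photons. For a qutrit, $a^\dagger b^3$ is contained in the quartic Josephson term. It becomes resonant when the Josephson energy of a SQUID transmon is modulated at the difference between the $0\leftrightarrow3$ and cavity frequencies. Related three-photon processes have been observed under flux pumping~\cite{Chang}.

The total Hamiltonian conserves $n+d\,a^\dagger a$, whatever the level spacings and dispersive shifts are. Each state $|j,0\rangle$ with $j<d$ is alone in its sector, so it only acquires a known phase. The sector of $|d,0\rangle$ contains just one other state, $|0,1\rangle$. At constant $g_d\neq0$ their amplitudes obey
\begin{equation}
\dot c_d=-ig_dc_0,\qquad\dot c_0=-ig_dc_d-\kappa c_0/2 .
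\end{equation}
Both exponents $-\kappa/4\pm(\kappa^2/16-g_d^2)^{1/2}$ have negative real part. Starting from $|d,0\rangle$, the probability $Q(\tau)=|c_d|^2+|c_0|^2$ that no photon has left by the time $\tau$ therefore decays exponentially. At $g_d=\kappa/4$, for instance, $Q\le(1+\kappa\tau/2)^2e^{-\kappa\tau/2}$.

To test for $|v\rangle=|0\rangle$, we repeat the following cycle $K$ times. With $g_d=0$, apply a gate $W$ that maps $|0\rangle$ to $(|0\rangle+|d\rangle)/\sqrt2$ and leaves $|1\rangle,\dots,|d-1\rangle$ unchanged. Then switch $g_d$ on for a time $\tau$, and undo the known phases.

For a qutrit, $W$ is a $\pi/2$ rotation on $2\leftrightarrow3$ conjugated by $\pi$ rotations on $0\leftrightarrow1$ and $1\leftrightarrow2$. We take it to be ideal. A finite ladder with distinct transition frequencies and nonzero nearest-neighbor matrix elements admits any unitary, up to a global phase, in finite time~\cite{Schirmer}. A gate error $D_W$ in norm would add $KD_W$ to $D$ below.

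The protected states pass through every cycle unchanged and emit nothing. The intended effect of a cycle on $|0,0\rangle$ is to restore this state and to leave one temporal mode of the line in $(|{\rm vac}\rangle+|1\rangle)/\sqrt2$. The true state has the one-photon amplitude $\sqrt{(1-Q)/2}$ and an orthogonal remainder of squared norm $Q/2$. Its squared distance from the intended state is
\begin{equation}
\tfrac12\big[(1-\sqrt{1-Q})^2+Q\big]=1-\sqrt{1-Q}\le Q .
\end{equation}
Each cycle is unitary on transmon, cavity and line, so the distances at most add, and $D\le K\sqrt Q$.

We measure the quadrature $Y$ of each of the $K$ modes with efficiency $\eta$. For $E_-$ the results are independent with the standard normal density $\varphi(Y)$. For $E_+$, each mode after loss has one-photon population $\eta/2$ and coherence $\sqrt\eta/2$. The results are then independent with the density
\begin{equation}
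\varphi(Y)\left[1+\sqrt\eta\,Y+\tfrac\eta2(Y^2-1)\right],
\end{equation}
for which
\begin{equation}
\langle e^{-tY}\rangle=e^{t^2/2}\left(1-\sqrt\eta\,t+\tfrac\eta2t^2\right)\le e^{-\sqrt\eta\,t+t^2}.
\end{equation}
We report $+$ when the mean result exceeds a threshold $\theta\in(0,\sqrt\eta)$. Chernoff's bound limits the two misidentification probabilities to $e^{-K\theta^2/2}$ and $e^{-K(\sqrt\eta-\theta)^2/4}$. At $\theta=(\sqrt2-1)\sqrt\eta$ both exponents have magnitude $(3-2\sqrt2)\eta K/2>\eta K/12$. Equation~(\ref{lemma}) gives
\begin{equation}\label{main3}
\sqrt\varepsilon\le K\sqrt{Q(\tau)}+e^{-\eta K/24}.
\end{equation}

To reach a target error $\varepsilon_0$, take $K=\lceil(12/\eta)\ln(4/\varepsilon_0)\rceil$ and choose $\tau$ so that $Q\le\varepsilon_0/4K^2$. \emph{At fixed circuit parameters and any $\eta>0$, the complete binary-outcome measurement reaches the error $\varepsilon_0$ in a time $O(\log^2(1/\varepsilon_0))$.} It uses one extra transmon level and needs no ancilla, feedback or photon counter.

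\subsection{Compatibility of successive measurements}
Ideal tests for two orthogonal states commute. Their incompatibility in practice is the largest change in the mean outcome of one test when the other is moved from after it to before it~\cite{Guhne}. Reference~\cite{Jerger} inferred the value $0.08$ for one pair of states.

Each of our measurements, with ideal rotations, produces an output within trace distance $\sqrt\varepsilon$ of the ideal one. The mean of a $\pm1$ outcome therefore differs from its ideal value by at most $2\sqrt\varepsilon$ when the test comes first, and by at most $4\sqrt\varepsilon$ when it comes second. The two ideal values agree, so the incompatibility is at most $6\sqrt\varepsilon$ for every orthogonal pair and every input. By Eq.~(\ref{main3}) it can be made arbitrarily small, and so can the corrections that it causes in Kochen--Specker inequalities.

\section*{Summary and Discussions}
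Dispersive readout with unequal shifts pays for each signal photon with an error on the protected subspace, and for weak probes no pulse shape avoids this cost. Two-quantum exchange has a sweet spot, fixed by tone frequencies alone, at which the cost is zero to all orders in the drive strengths and in $\kappa/\alpha$. Three-quantum exchange also removes the error floor for the tested state, and the same argument applies to any number of levels.

These are statements about the models~(\ref{H}) and~(\ref{Hd}), and they do not establish a measured fidelity above those of Refs.~\cite{Jerger,Miyamura,Hung}. Idle decoherence, including ordinary Purcell decay, is excluded from the upper and lower bounds alike. In a device it sets an optimal duration. With the parameters above, the continuous readout takes several hundred nanoseconds, compared with 80~ns in Ref.~\cite{Miyamura}. The pulsed readout is much slower, since our bound requires about 170 cycles for $p=10^{-3}$ at $\eta=0.5$. It shows that no floor remains in principle, while the continuous readout is the one suited to present coherence times.

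We have also not bounded the terms dropped in the rotating-wave approximation. They include off-resonant scattering of the tones and corrections to the matrix elements of relative order $\alpha/\delta$. We expect them to shift the condition~(\ref{sweet}) and to leave a small residual back-action. The shifted sweet spot can be located by a Ramsey experiment with the readout inserted, as in Ref.~\cite{Jerger}, and the same experiment would measure the residual.

\end{document}
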